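\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\bL}{\mathbf L}
\newcommand{\tm}{\widetilde m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rotation averages and the large sieve for lattice points on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Lindel\"of hypothesis on average for the zeta functions of $\Z^d$ with spherical harmonic coefficients, in every dimension $d\ge4$. The average is over the harmonics of a single degree $\ell$. No further average is needed at heights $|t|\le\ell$, and an interval of length $|t|/\ell$ suffices above that. The main tool is an essentially sharp large sieve inequality for Weyl sums over the integer points of concentric spheres. As an application, Epstein zeta functions satisfy the Lindel\"of bound in mean square over the quadratic forms with prescribed eigenvalues, provided that no eigenvalue has multiplicity above $\frac d2+1$. Our approach is to write these mean values as $L^2$ norms on $SO(d)$ and to average first over the subgroup $SO(4)$.
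\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns cancellation in sums over $\Z^d$ of a radial function times a spherical harmonic. Let $\sigma$ be the invariant probability measure on $S^{d-1}$, let $\HH_\ell$ be the space of spherical harmonics of degree $\ell$, and write $\tm=m/|m|$. The best known sums of this kind are the zeta functions
$$L(s,Y)=\sum_{m\in\Z^d\setminus\{0\}}Y(\tm)|m|^{-2s},\qquad Y\in\HH_\ell,$$
which go back to Epstein \cite{Ep}. For $\ell\ge1$ they are entire, and
\begin{equation}\label{fe}
\gamma(s)L(s,Y)=i^{-\ell}\gamma(\tfrac d2-s)L(\tfrac d2-s,Y),\qquad \gamma(s)=\pi^{-s}\Gamma(s+\tfrac\ell2).
\end{equation}
The critical line is $\operatorname{Re}s=\frac d4$. The problem we address is to prove the Lindel\"of bound on this line in mean square over $\HH_\ell$, for each individual degree $\ell$.

Much is known about one sphere $|m|^2=n$ at a time. Equidistribution of its integer points is due to Pommerenke \cite{Po} for $d\ge4$, and to Duke \cite{Du} and Golubeva and Fomenko \cite{GF} for $d=3$. Lubotzky, Phillips and Sarnak \cite{LPS} used quaternions and Deligne's theorem to obtain optimal bounds for the associated Hecke operators. Bourgain, Rudnick and Sarnak \cite{BRS} conjectured a formula for the variance of the number of points in a random cap when $d=3$, and Lutsko \cite{Lu} bounded this variance on average over $n$. In higher dimensions, Sardari \cite{Sa} obtained sharp upper bounds for smoothed variances from the oscillator representation and the Ramanujan bound.

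Such estimates do not solve our problem, however sharp they are. The approximate functional equation involves about $\ell+|t|$ spheres, and treating them separately loses a factor of this size in the mean square. One needs cancellation between different spheres.

\begin{definition}
Let $D_\ell=\dim\HH_\ell$ and let $\mathcal B_\ell$ be a real orthonormal basis of $\HH_\ell$. Put
$$w(n)=D_\ell^{-1/2}\Big(\sum_{|m|^2=n}Y(\tm)\Big)_{Y\in\mathcal B_\ell},\qquad Q_\ell(a)=\Big\|\sum_n a_nw(n)\Big\|^2,$$
where $a=(a_n)$ is a finite complex sequence. Let $\bL_\ell(s)$ be the continuation of $\sum_n w(n)n^{-s}$, so that
$$\|\bL_\ell(s)\|^2=\frac1{D_\ell}\sum_{Y\in\mathcal B_\ell}|L(s,Y)|^2.$$
\end{definition}

Throughout, $X\ll Y$ means $|X|\le CY$, where $C$ may depend on $d$, on $\eps>0$ and on a fixed quadratic form. Haar measures have mass one.

We start from the fact that $Q_\ell$ is an $L^2$ norm on the rotation group. If $Y\in\HH_\ell$ has norm one and $P_\ell$ is the Gegenbauer polynomial with $P_\ell(1)=1$, then
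\begin{equation}\label{basic}
Q_\ell(a)=\int_{SO(d)}\Big|\sum_m a_{|m|^2}Y(\theta\tm)\Big|^2d\theta
=\sum_{m,m'}a_{|m|^2}\overline{a_{|m'|^2}}\,P_\ell(\tm\cdot\tm').
\end{equation}
Taking absolute values in the last sum is too wasteful. But Haar measure lets us average over $SO(4)$ first, and there the Hecke operators of the quaternions supply cancellation between spheres. For the remaining $d-4$ coordinates, absolute values turn out to be just good enough.

\subsection{Statement of main results}

We begin with the large sieve inequality.

\begin{theorem}\label{main}
Let $d\ge4$ and $\ell,N\ge1$. For every sequence $(a_n)_{n\le N}$,
$$Q_\ell(a)\ll \ell^\eps N^{\frac d2-1}\Big(1+\frac N\ell\Big)\sum_{n\le N}|a_n|^2.$$
\end{theorem}

The next theorem is the Lindel\"of hypothesis on average.

\begin{theorem}\label{lind}
Let $d\ge4$, $\ell\ge1$, $t\in\R$ and $H=1+|t|/\ell$. Then
\begin{equation}\label{point}
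\|\bL_\ell(\tfrac d4+it)\|^2\ll(\ell+|t|)^\eps H
\end{equation}
and
\begin{equation}\label{short}
\frac1H\int_{t-H}^{t+H}\|\bL_\ell(\tfrac d4+iu)\|^2\,du\ll(\ell+|t|)^\eps.
\end{equation}
\end{theorem}

\begin{remark}
For $d=4$, Theorem \ref{main} is a reformulation of the classical large sieve for holomorphic cusp forms (compare \cite{DI}), and we claim no novelty there. The closest earlier work in higher dimensions is \cite{Sa}. Rallis's inner product formula \cite{Ra} suggests another route to Theorem \ref{main}. We do not use it, and our proof needs no information on eigenforms of half-integral weight when $d$ is odd. To our knowledge, Theorems \ref{main} and \ref{lind} have not been proved before for $d\ge5$.
\end{remark}

\begin{remark}
What we settle is an averaged form of the Lindel\"of hypothesis for this family, and only for $d\ge4$. We do not remove the factor $H$ from \eqref{point}. For bounded $\ell$ that would require the Lindel\"of hypothesis for individual cusp forms. Our method says nothing about $d=2$ or $d=3$.
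\end{remark}

We now turn to Epstein zeta functions. For a positive definite matrix $A$ let $q(x)=x^TAx$ and
$$Z_A(s,\theta)=\sum_{m\ne0}q(\theta m)^{-s},\qquad\theta\in SO(d).$$
As $\theta$ varies we obtain all forms with the eigenvalues of $A$. Write $\zeta_d$ for the zeta function of the sum of $d$ squares. Blomer \cite{Bl} proved that, for $d\ge4$, each fixed Epstein zeta function is $O(|t|^{d/4-1/2+\eps})$ at $s=\frac d4+it$, $|t|\ge2$. The average over $\theta$ is the restriction of an Eisenstein series to a compact orbit, a higher rank analogue of the restrictions to geodesic circles studied by Reznikov \cite{Re}.

\begin{theorem}\label{epstein}
Let $d\ge4$, $s=\frac d4+it$ and $|t|\ge2$. Then
$$\int_{SO(d)}|Z_A(s,\theta)|^2d\theta=\Big|\zeta_d(s)\int q^{-s}d\sigma\Big|^2+O(|t|^\eps).$$
If no eigenvalue of $A$ has multiplicity above $\frac d2+1$, the whole expression is $O(|t|^\eps)$.
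\end{theorem}

\subsection{Sharpness of results}

Let $\Lambda(\ell,N)$ be the least constant such that $Q_\ell(a)\le\Lambda(\ell,N)\sum|a_n|^2$ for all $(a_n)_{n\le N}$. Both terms in Theorem \ref{main} are needed, and so is some condition on $A$ in Theorem \ref{epstein}.

\begin{theorem}\label{sharp}
Let $d\ge4$.

i) For each $N$ and all sufficiently large even $\ell$, $\Lambda(\ell,N)\gg N^{\frac d2-1}$.

ii) For each large even $\ell$ and all sufficiently large $N$, $\Lambda(\ell,N)\gg N^{\frac d2}/\ell$.

iii) If $d=4$ and $A=I$, the integral in Theorem \ref{epstein} is at least $|t|^{1-o(1)}$ along a sequence $t\to\infty$.
\end{theorem}

\section{Proof of the main result}

Background on spherical harmonics, the modular surface and quaternions is collected in the appendix. We write $\Pi_\ell$ for the projection onto $\HH_\ell$. We must also consider the shifted lattice $(\Z+\frac12)^d$. For $\Omega=\Z^d$ or $(\Z+\frac12)^d$, let $Q^\Omega_\ell(a)$ be given by \eqref{basic} with $m,m'\in\Omega\setminus\{0\}$.

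\subsection{Four dimensions}

\begin{lemma}\label{four}
Let $\Omega=\Z^4$ or $(\Z+\frac12)^4$, let $j\ge0$ and $V\ge1$, and let $a$ be supported on the integers $1\le\nu\le V$. Then
\begin{equation}\label{scalar}
Q_j^\Omega(a)\ll(V(j+1))^\eps\,V\Big(1+\frac V{j+1}\Big)\sum_\nu|a_\nu|^2.
\end{equation}
Consequently, if $g_\nu$ are polynomials on $S^3$ of degree at most $J$, where $J\ge1$, then
\begin{multline}\label{vector}
\int_{SO(4)}\Big|\sum_{\substack{m\in\Omega\\0<|m|^2\le V}}g_{|m|^2}(\theta\tm)\Big|^2d\theta\\
\ll(VJ)^\eps V\sum_{\nu\le V}\Big(\|g_\nu\|_2^2+V\iint\frac{g_\nu(\omega)\overline{g_\nu(\omega')}}{|\omega-\omega'|^2}\,d\sigma(\omega)\,d\sigma(\omega')\Big).
\end{multline}
\end{lemma}

\begin{proof}
Identify $\R^4$ with the quaternions and let $\mathcal M=\{m\in\Z^4:|m|^2\text{ is odd}\}$. By \eqref{cosets}, the relevant part of $\Omega$ is a disjoint union of $O(\log2V)$ rotated and dilated copies of parts of $\mathcal M$. By the triangle inequality it suffices to prove \eqref{scalar} with $\mathcal M$ in place of $\Omega$.

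Let $\pi_j$ be the unitary irreducible representation of the unit quaternions of dimension $j+1$. Then $(j+1)P_j(u\cdot v)=\operatorname{tr}\pi_j(u)\pi_j(v)^*$. The quantity to be estimated is therefore
$$\frac1{j+1}\Big\|\sum_{n\text{ odd}}a_nB(n)\Big\|_{HS}^2,\qquad B(n)=\sum_{m\in\mathcal M,\ |m|^2=n}\pi_j(\tm).$$
For odd $j$ it vanishes. For $j=0$ we use $B(n)\ll n^{1+\eps}$ and Cauchy--Schwarz. For even $j\ge2$, Theorem \ref{JL} bounds it by
$$\frac{128}{j+1}\sum_f\Big|\sum_{n\text{ odd}}a_n\sqrt n\,\lambda_f(n)\Big|^2,$$
where $f$ runs over the newforms of weight $j+2$ and level $2$ or $4$. Lemma \ref{classical} now gives \eqref{scalar}.

For \eqref{vector}, expand the left side by \eqref{schur} and apply \eqref{scalar} to each coordinate of $\Pi_jg_\nu$. Then use the fact that the kernel $|\omega-\omega'|^{-2}$ acts on harmonics of degree $j$ on $S^3$ by the scalar $1/(j+1)$.
\end{proof}

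\subsection{Averaging over $SO(4)$ in higher dimensions}

The following estimate is sharp when there are at most about $\ell$ spheres. Outside that range it is crude, which will not matter.

\begin{lemma}\label{slice}
Let $d\ge4$, $\Omega=\Z^d$ or $(\Z+\frac12)^d$, and $\ell,X\ge1$. If $a$ is supported in $[X,2X]$, then
$$Q^\Omega_\ell(a)\ll(X\ell)^\eps X^{\frac d2-1}(1+X/\ell)^d\sum_\nu|a_\nu|^2.$$
\end{lemma}

\begin{proof}
The case $d=4$ is \eqref{scalar}. Let $e=d-4\ge1$ and $p=\frac{d-2}2=\frac e2+1$, and write $\Omega=\Omega_4\times\Omega_e$. If $|x|^2,|x'|^2\in[X,2X]$, then \eqref{szego} gives
\begin{equation}\label{decay}
|P_\ell(\widetilde x\cdot\widetilde x')|\ll(1+X/\ell)^p(1+|x\wedge x'|)^{-p}.
\end{equation}
We suppress the factor $(1+X/\ell)^p$ below.

Take $x=(\sqrt\nu\,\omega,z)$ and $x'=(\sqrt\nu\,\omega',z')$, where $z,z'\in\R^e$ and $\omega,\omega'\in S^3$ make an angle $\beta$. We have
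$$|x\wedge x'|^2=\nu^2\sin^2\beta+\nu|\omega\otimes z'-\omega'\otimes z|^2+|z\wedge z'|^2$$
and $|\omega\otimes z'-\omega'\otimes z|^2\ge|z|^2+|z'|^2-2|z\cdot z'|$. Hence
\begin{equation}\label{wedge}
|x\wedge x'|\gg\nu\sin\beta+b(z,z'),\qquad b(z,z')=\sqrt\nu\,\min_\pm|z'\pm z|+|z\wedge z'|.
\end{equation}

We claim that if $\nu\ge1$ and $\nu+|z|^2\in[X,2X]$, then
\begin{equation}\label{row}
\sum_{z'\in\Omega_e,\ |z'|^2\le2X}(1+b(z,z'))^{-e/2}\ll\sqrt{X/\nu}\,\log2X.
\end{equation}
Suppose that $b(z,z')\le D$. Then $z'$ lies within $D/\sqrt\nu$ of $\pm z$. It also lies within $O(D/\sqrt X)$ of a fixed line through $\pm z$, because either $\nu\ge X/2$ or $|z|^2\ge X/2$. The number of such $z'$ is thus
$$\ll(1+D/\sqrt\nu)(1+D/\sqrt X)^{e-1}.$$
After multiplication by $D^{-e/2}$, this is $\ll1+X^{1/4}\nu^{-1/2}$ for $1\le D\le\sqrt X$, and $\ll\sqrt{X/\nu}$ for $\sqrt X\le D\ll X$. Since $b(z,z')\ll X$, summing over dyadic $D$ proves \eqref{row}.

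Now fix $Y\in\HH_\ell$ of norm one and use the integral in \eqref{basic}. Split the points $m=(m_1,z)$ according to whether $m_1=0$ or $V/2<|m_1|^2\le V$, with $V\ll X$ a power of two. For the second kind, replace $\theta$ by $\theta\theta'$, where $\theta'\in SO(4)$ acts on $m_1$, and integrate in $\theta'$ first. We apply \eqref{vector} with $J=\ell$ and
$$g_\nu(\omega)=\sum_{z\in\Omega_e}a_{\nu+|z|^2}\,Y\Big(\frac{\theta(\sqrt\nu\,\omega,z)}{\sqrt{\nu+|z|^2}}\Big),\qquad V/2<\nu\le V.$$
Next we expand the right side of \eqref{vector} and integrate in $\theta$. By \eqref{schur}, each product of two values of $Y$ becomes $P_\ell(\widetilde x\cdot\widetilde x')$, with $x,x'$ as above. The image of $|\omega-\omega'|^{-2}d\sigma(\omega')$ under $\omega'\mapsto\beta$ has bounded density, and, since $p>1$,
$$(1+b)^{-p}+\nu\int_0^\pi(1+b+\nu\sin\beta)^{-p}d\beta\ll(1+b)^{1-p}=(1+b)^{-e/2}.$$
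By \eqref{decay} and \eqref{wedge}, the mean square of this part of the sum is therefore
$$\ll(X\ell)^\eps V\sum_{V/2<\nu\le V}\ \sum_{z,z'}|a_{\nu+|z|^2}a_{\nu+|z'|^2}|\,(1+b(z,z'))^{-e/2}.$$
The function $b$ is symmetric, and there are $O(X^{e/2})$ choices of $z$. So \eqref{row} bounds the last expression by
$$(X\ell)^{2\eps}\,V\sqrt{X/V}\,X^{e/2}\sum|a_\nu|^2\ll(X\ell)^{2\eps}X^{\frac d2-1}\sum|a_\nu|^2.$$

For the points with $m_1=0$ we apply \eqref{decay} directly. Here $|z|^2\asymp X$, and the number of $z'$ with $|z\wedge z'|\le D$ is $\ll\sqrt X(1+D/\sqrt X)^{e-1}$. The row sums are thus $\ll\sqrt X\log2X$, and the contribution is $\ll X^{(e+1)/2+\eps}\sum|a_\nu|^2$, which is smaller than required. The triangle inequality over the $O(\log2X)$ parts completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{theta}

Let $Y\in\HH_\ell$ satisfy $\|Y\|_2^2=1/D_\ell$, and put
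$$c_\Omega(\nu)=\sum_{m\in\Omega,\ |m|^2=\nu}Y(\tm),\qquad c=c_{\Z^d}.$$
Expanding $Y$ in the basis $\mathcal B_\ell$ shows that
\begin{equation}\label{dual}
Q^\Omega_\ell(a)=\sup_Y\Big|\sum_\nu a_\nu c_\Omega(\nu)\Big|^2,
\end{equation}
the supremum being over all such $Y$. Lemma \ref{slice} therefore gives
\begin{equation}\label{coef}
\sum_{X\le\nu\le2X}|c_\Omega(\nu)|^2\nu^{1-\frac d2}\ll(X\ell)^\eps(1+X/\ell)^d.
\end{equation}

Extend $Y$ to a homogeneous harmonic polynomial and let $k=\ell+\frac d2\ge3$. For $z=x+iy$ in the upper half plane define
$$\vartheta_1(z)=\sum_{m\in\Z^d}Y(m)e^{\pi i|m|^2z},\qquad\vartheta_2(z)=\vartheta_1(z+1),\qquad\vartheta_3(z)=\sum_{m\in(\Z+\frac12)^d}Y(m)e^{\pi i|m|^2z},$$
and
$$\Phi_i(z)=\frac{(2\pi)^{k-1}}{\Gamma(k-1)}\,y^k|\vartheta_i(z)|^2,\qquad\Phi=\Phi_1+\Phi_2+\Phi_3.$$
The map $z\mapsto z+1$ exchanges $\Phi_1$ and $\Phi_2$. It fixes $\Phi_3$, because the norms in $(\Z+\frac12)^d$ lie in $\frac d4+2\Z$. The Fourier transform of $Y(v)e^{\pi i|v|^2z}$ is $i^{-\ell}(z/i)^{-k}Y(\xi)e^{-\pi i|\xi|^2/z}$. So by Poisson summation, $z\mapsto-1/z$ fixes $\Phi_1$ and exchanges $\Phi_2$ and $\Phi_3$. Thus $\Phi$ is invariant under $SL_2(\Z)$.

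Let $d\mu=y^{-2}dx\,dy$, and let $G(u)=\Gamma(k-1)^{-1}\int_u^\infty v^{k-2}e^{-v}dv$ be the tail of the gamma distribution. Then $G(u)\le2^ke^{-u/2}$ for all $u$, and $G(u)\ge\frac12$ for $u\le k-2$. With $\Omega$ corresponding to $i$, Parseval's identity gives
\begin{equation}\label{parseval}
\int_{y_0}^\infty\!\!\int_0^2\Phi_i\,d\mu=2\sum_\nu|c_\Omega(\nu)|^2\nu^{1-\frac d2}G(2\pi\nu y_0).
\end{equation}
The standard fundamental domain $\mathcal F$ lies above $y=\frac12$. We take $y_0=\frac12$ and sum \eqref{coef} over dyadic $X$. The terms with $X\ge k$ decay exponentially, so
\begin{equation}\label{petersson}
\int_{\mathcal F}\Phi\,d\mu\ll\ell^\eps.
\end{equation}

Now take $y_0=(k-2)/(2\pi N)$ in \eqref{parseval}. By Lemma \ref{modular} i) and \eqref{petersson},
$$\sum_{n\le N}|c(n)|^2n^{1-\frac d2}\ll\Big(1+\frac N\ell\Big)\ell^\eps.$$
Cauchy--Schwarz and \eqref{dual} complete the proof of Theorem \ref{main}. \qed

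\section{Proof of Theorem \ref{lind}}

The factor $N/\ell$ in Theorem \ref{main} comes from the width of a strip in the upper half plane. We first show that it can be replaced by a local quantity if the coefficients have a well-defined frequency. Let
$$h(z)=\max_{g\in SL_2(\Z)}\operatorname{Im}gz.$$

\begin{lemma}\label{local}
Let $1\le\Delta\le\ell\le N$. Let $F$ be supported in a subinterval of $[N/2,2N]$ of length $O(N/\Delta)$, with $F^{(j)}\ll_j(\ell/N)^j$ for all $j\ge0$. Then for every real $x_0$,
$$\Big\|\sum_nF(n)e^{\pi inx_0}w(n)\Big\|^2\ll N^{\frac d2+\eps}\Delta^{-1}h(x_0+i\ell/N).$$
\end{lemma}

\begin{proof}
We use \eqref{dual} and the notation of Section \ref{theta}. Put
$$\kappa(v)=\Big(\frac{(2\pi)^{k-1}}{\Gamma(k-1)}\Big)^{1/2}v^{\frac{k-1}2}e^{-\pi v},\qquad\Theta(x,y)=\sum_nc(n)n^{\frac12-\frac d4}\kappa(ny)e^{\pi inx}.$$
Then $|\Theta|^2\,dx\,dy/y=\Phi_1\,d\mu$. By Stirling's formula, $\kappa\asymp k^{1/4}$ on the interval $|v-\frac{k-1}{2\pi}|\le\frac{\sqrt k}{20}$. A rescaled bump function $\kappa^*$ supported in this interval can therefore be chosen so that
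$$\int\kappa\kappa^*\frac{dv}v=1,\qquad\int|\kappa^*|^2\frac{dv}v\ll1,\qquad(\kappa^*)^{(j)}\ll_jk^{\frac14-\frac j2}.$$
Define
$$K(x,y)=\sum_nF(n)\,n^{\frac d4-\frac12}\kappa^*(ny)e^{\pi in(x_0-x)}.$$
This function is supported where $y\asymp\ell/N$. Orthogonality in $x$ gives
$$\sum_nF(n)e^{\pi inx_0}c(n)=\frac12\int_0^\infty\!\!\int_{x_0-1}^{x_0+1}\Theta K\,\frac{dx\,dy}y,\qquad\int_0^\infty\!\!\int_{x_0-1}^{x_0+1}|K|^2\frac{dx\,dy}y\ll\frac{N^{d/2}}\Delta.$$

For $y\asymp\ell/N$, the $j$th derivative of $v\mapsto F(v)v^{d/4-1/2}\kappa^*(vy)$ is $\ll_jN^d(\ell/N)^j$. By Poisson summation, $K$ is smaller than any power of $N$ when $N^\eps\ell/N\le|x-x_0|\le1$. The integral of $\Phi_1$ over the whole strip is $\ll N^{1+\eps}$, by \eqref{petersson} and Lemma \ref{modular} i). So this range contributes $O(1)$.

The remaining box $|x-x_0|\le N^\eps\ell/N$, $y\asymp\ell/N$ is covered by $O(N^\eps)$ hyperbolic unit discs. Their centres $z$ satisfy $h(z)\ll N^{2\eps}h(x_0+i\ell/N)$. By Lemma \ref{modular} ii) and \eqref{petersson}, the integral of $\Phi_1$ over the box is $\ll N^{4\eps}h(x_0+i\ell/N)$. Now apply Cauchy--Schwarz and rename $\eps$.
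\end{proof}

\subsection{Reduction to Dirichlet polynomials}

Let $C=1+\ell+|t|$. For $s=\frac d4+iu$ with $|u|\ll C$, the functional equation \eqref{fe} gives, as in \cite[Theorem 5.3]{IK},
$$\bL_\ell(s)=I(s)+i^{-\ell}\frac{\gamma(\bar s)}{\gamma(s)}I(\bar s),\qquad I(s)=\frac1{2\pi i}\int_{(d)}\bL_\ell(s+z)\frac{\gamma(s+z)}{\gamma(s)}e^{z^2}\frac{dz}z.$$
On lines $\operatorname{Re}z>0$, the gamma quotient is $\ll C^{\operatorname{Re}z}e^{\pi|z|}$. Insert a smooth dyadic partition of unity in the sum over $n$. The parts with $n\asymp N>C^{1+\eps}$ are negligible, as one sees by moving the contour to the right. For the other parts, move it to $\operatorname{Re}z=\eps$. Since $w(n)$ is real, we obtain
\begin{equation}\label{afe}
\|\bL_\ell(\tfrac d4+iu)\|\ll1+C^\eps\sum_{\substack{N\le C^{1+\eps}\\N\text{ dyadic}}}N^{-\frac d4}\int_{|v|\le\log^2C}\|S_N(u+v)\|\,dv,
\end{equation}
where
$$S_N(u)=\sum_nW(n/N)n^{-iu}w(n)$$
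and $W$ is a fixed real smooth function supported in $[\frac12,2]$.

Theorem \ref{main} gives $\|S_N(u)\|^2\ll\ell^\eps N^{d/2}(1+N/\ell)$, which proves \eqref{point}. It also proves \eqref{short} if $|t|\le\ell C^\eps$.

We may therefore assume that $T=|t|>\ell C^\eps$ and that $C$ is large. From now on we write $H=T/\ell$, which exceeds $C^\eps$. By \eqref{afe}, it remains to show that
\begin{equation}\label{goal}
\int_{|u-t|\le2H}\|S_N(u)\|^2du\ll HN^{\frac d2}T^{O(\eps)}\qquad\text{for }\ell<N\ll T^{1+\eps}.
\end{equation}
The values $N\le\ell$ are covered by Theorem \ref{main}.

\subsection{Proof of \eqref{goal}}

We use Gallagher's device \cite{Ga}. Fix a smooth $U\ge0$, not identically zero and supported in $[-\frac14,\frac14]$. For $\Delta\ge1$ and $\xi>0$ put
$$E_\xi(u)=\sum_nW(n/N)\,U\Big(\Delta\log\frac n\xi\Big)n^{-iu}w(n).$$
This vanishes unless $\xi\asymp N$. Plancherel's theorem in the variable $\log\xi$ gives
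\begin{equation}\label{gallagher}
\int_{|\tau|\le2\Delta}\|S_N(u+\tau)\|^2d\tau\ll\Delta^2\int\|E_\xi(u)\|^2\frac{d\xi}\xi.
\end{equation}
Set $x(\xi)=-t/(\pi\xi)$ and $y=\ell/N$. As $\xi\asymp N$ varies, $x(\xi)$ covers an interval of length $\asymp T/N$. So Lemma \ref{modular} iii) shows that, uniformly in real $x'$,
\begin{equation}\label{avg}
\int_{\xi\asymp N}h(x(\xi)+x'+iy)\frac{d\xi}\xi\ll\Big(1+\frac NT\Big)\log2N\ll T^{2\eps}.
\end{equation}

\medskip
\noindent\emph{Case a) $H\le\ell$.} Take $\Delta=H$ and $u=t$. The summand of $E_\xi(t)$ is $F(n)e^{\pi inx(\xi)}w(n)$, where
$$F(v)=W(v/N)\,U\Big(H\log\frac v\xi\Big)e^{-it\log v+itv/\xi}.$$
On the support of $F$, the first derivative of the phase is $\ll T/(HN)=\ell/N$. For $j\ge2$ its $j$th derivative is $\ll_jT/N^j\le(\ell/N)^j$, because $T=H\ell\le\ell^2$. Lemma \ref{local} thus gives
$$\|E_\xi(t)\|^2\ll N^{\frac d2+\eps}H^{-1}h(x(\xi)+iy).$$
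Now \eqref{goal} follows from \eqref{gallagher} and \eqref{avg}.

\medskip
\noindent\emph{Case b) $H>\ell$.} Take $\Delta=\ell$. Integrating \eqref{gallagher} over $|u-t|\le2H$, we get
\begin{equation}\label{caseb}
\int_{|u-t|\le2H}\|S_N(u)\|^2du\ll\ell\int\!\!\int_{|u-t|\le2H}\|E_\xi(u)\|^2\,du\,\frac{d\xi}\xi.
\end{equation}
Fix $\xi$ and define
$$R(x)=\sum_nW(n/N)\,U\Big(\ell\log\frac n\xi\Big)e^{\pi inx}w(n).$$
By Lemma \ref{local}, $\|R(x)\|^2\ll N^{d/2+\eps}\ell^{-1}h(x+iy)$. Let $U_1$ be smooth, supported in $[-\frac12,\frac12]$ and equal to one on the support of $U$. Put $\alpha_u(v)=U_1(\ell\log(v/\xi))v^{-iu}$. Then
$$E_\xi(u)=\frac12\int_{\R/2\Z}\Big(\sum_n\alpha_u(n)e^{-\pi inx}\Big)R(x)\,dx.$$

For $|u-t|\le2H$, the $j$th derivative of $\alpha_u(v)e^{-\pi ivx(\xi)}$ is $\ll_j(H/N)^j$. Indeed, the first derivative of its phase is $\ll H/N+T/(\ell N)\ll H/N$, and the higher derivatives are acceptable because $T\le H^2$. By Poisson summation, we may restrict the integral to
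$$J=[x(\xi)-\eta,\,x(\xi)+\eta],\qquad\eta=\min(1,T^\eps H/N),$$
with an error smaller than any power of $T$. Up to this error,
$$E_\xi(u)=\sum_n\alpha_u(n)r(n),\qquad r(n)=\frac12\int_JR(x)e^{-\pi inx}dx.$$
The vectors $r(n)$ do not depend on $u$. We apply the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} in each coordinate, followed by Parseval's identity:
$$\int_{|u-t|\le2H}\Big\|\sum_n\alpha_u(n)r(n)\Big\|^2du\ll(H+N)\int_J\|R(x)\|^2dx\ll(H+N)\frac{N^{\frac d2+\eps}}\ell\int_Jh(x+iy)\,dx.$$
By \eqref{avg}, the right side of \eqref{caseb} is therefore $\ll(H+N)\eta N^{d/2}T^{O(\eps)}$. Since $(H+N)\eta\ll T^\eps H$, this proves \eqref{goal}, and with it Theorem \ref{lind}. \qed

\section{Proof of Theorem \ref{epstein}}

If $A$ is scalar, then $Z_A$ does not depend on $\theta$ and there is nothing to prove. Otherwise we may take $A$ diagonal, with entries $\alpha_i$ and $\alpha_1\ne\alpha_2$. Let $f=q^{-s}$ on $S^{d-1}$. For large $\operatorname{Re}s$,
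$$Z_A(s,\theta)=\zeta_d(s)\int f\,d\sigma+\sum_{\ell\ge1}L\big(s,(\Pi_\ell f)\circ\theta\big).$$
Locally uniformly in $s$, the norms $\|\Pi_\ell f\|_2$ decay faster than any power of $\ell$. On the other hand $\|\bL_\ell(s)\|$ grows at most polynomially in $\ell$, by \eqref{fe} and the Phragm\'en--Lindel\"of principle. The identity thus holds for all $s\ne\frac d2$. By Schur orthogonality,
\begin{equation}\label{expand}
\int_{SO(d)}|Z_A(s,\theta)|^2d\theta=\Big|\zeta_d(s)\int f\,d\sigma\Big|^2+\sum_{\ell\ge1}\|\Pi_\ell f\|_2^2\,\|\bL_\ell(s)\|^2.
\end{equation}

Now let $s=\frac d4+it$ and $T=|t|\ge2$. We claim that
\begin{equation}\label{low}
\sum_{\ell\le M}\|\Pi_\ell f\|_2^2\ll\frac MT\log T\qquad(1\le M\le T).
\end{equation}
Write $\omega_1+i\omega_2=re^{i\beta}$, and consider the circles on which only $\beta$ varies. A harmonic of degree at most $M$ restricts to a trigonometric polynomial of degree at most $M$ on each circle. So the left side of \eqref{low} is at most the average, over the circles, of $\sum_{|n|\le M}|\widehat f(n)|^2$. Here $\widehat f(n)$ denotes the Fourier coefficient in $\beta$.

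On a circle we have $q=q_0+(\alpha_1-\alpha_2)r^2\cos^2\beta\asymp1$. The function $g=\log q$ satisfies $|g''|\gg r^2$ where $|\sin2\beta|$ is below a small constant, and $|g'|\gg r^2$ elsewhere. Moreover $g'$ has a bounded number of intervals of monotonicity. Van der Corput's lemmas give $\widehat f(n)\ll(Tr^2)^{-1/2}$ for $|n|\le cTr^2$, with $c>0$ small. If $M>cTr^2$ we use Parseval's identity instead. In either case,
$$\sum_{|n|\le M}|\widehat f(n)|^2\ll\min\Big(1,\frac M{Tr^2}\Big).$$
Since $\sigma\{r\le\delta\}\ll\delta^2$, this proves \eqref{low}.

By \eqref{point} and \eqref{low}, each dyadic range of $\ell\le T$ contributes $O(T^{2\eps})$ to \eqref{expand}. The terms with $\ell>T$ contribute
$$\ll T^{\eps-2}\sum_\ell\ell^2\|\Pi_\ell f\|_2^2\ll T^{\eps-2}\|\nabla f\|_2^2\ll T^\eps.$$
This proves the first assertion.

Let $\mu_0$ be the largest multiplicity of an eigenvalue. The critical set of $q$ on the sphere consists of the unit spheres of the eigenspaces. These are transversally non-degenerate and have codimension at least $d-\mu_0$. By stationary phase, $\int f\,d\sigma\ll T^{-(d-\mu_0)/2}$. Together with Blomer's bound $\zeta_d(s)\ll T^{d/4-1/2+\eps}$, this shows that the first term in \eqref{expand} is $\ll T^{\mu_0-d/2-1+2\eps}$. The second assertion follows. \qed

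\section{Proof of Theorem \ref{sharp}}

For part i), let $a$ be the indicator of the largest odd $n\le N$. As $\ell\to\infty$ through even values, $P_\ell(\pm1)=1$ and $P_\ell(x)\to0$ for $|x|<1$. By \eqref{basic}, $Q_\ell(a)$ tends to twice the number of representations of $n$ as a sum of $d$ squares. This number is $\gg n^{d/2-1}$.

For part ii), take $Y(\omega)=P_\ell(\omega_1)$ in Section \ref{theta}. Then $\|Y\|_2^2=1/D_\ell$, and $c(1)=2+(2d-2)P_\ell(0)\ge1$ for large even $\ell$. The function $\Phi_1$ is invariant under the group generated by $z\mapsto z+2$ and $z\mapsto-1/z$. This group has a fundamental domain of area $\pi$ containing $(-1,1)\times(1,\infty)$. By \eqref{parseval} with $y_0=1$, the mean value $m_0$ of $\Phi_1$ on this domain is $\gg1$. The Rankin--Selberg theorem \cite{Rk} gives, for fixed $\ell$ and $N\to\infty$,
$$\sum_{n\le N}|c(n)|^2n^{1-\frac d2}\sim\frac{2\pi m_0}{k-1}N.$$
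Taking $a_n=c(n)$ for $N/2<n\le N$ in \eqref{dual}, we obtain $\Lambda(\ell,N)\gg N^{d/2}/\ell$.

For part iii), Jacobi's formula reads $\zeta_4(s)=8(1-4^{1-s})\zeta(s)\zeta(s-1)$. We have $|\zeta(1+it)|=|t|^{o(1)}$ and $|\zeta(it)|=|t|^{1/2+o(1)}$. It remains to choose $t$ with $4^{it}=-1$. \qed

\section{Appendix}

\subsection{Spherical harmonics}

Let $d\ge3$. The addition formula states that $\sum_{Y\in\mathcal B_\ell}Y(u)Y(v)=D_\ell P_\ell(u\cdot v)$. The spaces $\HH_\ell$ are inequivalent irreducible representations of $SO(d)$. For polynomials $g_1,g_2$ on the sphere, Schur orthogonality therefore gives
\begin{equation}\label{schur}
\int_{SO(d)}g_1(\theta u)\overline{g_2(\theta v)}\,d\theta=\sum_\ell\langle\Pi_\ell g_1,\Pi_\ell g_2\rangle P_\ell(u\cdot v).
\end{equation}
These two facts imply \eqref{basic}. By \cite[Theorem 7.33.2]{Sz},
\begin{equation}\label{szego}
|P_\ell(\cos\alpha)|\ll(1+\ell|\sin\alpha|)^{-\frac{d-2}2}.
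\end{equation}
When $d=4$, we have $D_j=(j+1)^2$ and $|\rho\omega-\omega'|^{-2}=\sum_j(j+1)\rho^jP_j(\omega\cdot\omega')$ for $0<\rho<1$. Letting $\rho\to1$ shows that the kernel $|\omega-\omega'|^{-2}$ has eigenvalue $1/(j+1)$ on $\HH_j$.

\subsection{The modular surface}

Recall that $h\ge\sqrt3/2$. Also, $\log h$ is $1$-Lipschitz for the hyperbolic metric.

\begin{lemma}\label{modular}
i) Each orbit of $SL_2(\Z)$ has $O(1+1/y_0)$ points in $[0,2]\times[y_0,\infty)$.

ii) Each orbit has $O(h(z))$ points in the hyperbolic unit disc centred at $z$.

iii) If $0<y\le1$ and $J$ is an interval, then $\int_Jh(x+iy)\,dx\ll(1+|J|)\log(2/y)$.
\end{lemma}

\begin{proof}
Part i) is \cite[Lemma 2.10]{Iw}. For ii), we may assume $z\in\mathcal F$. If $\operatorname{Im}z$ is bounded, the claim follows from discreteness and compactness. Otherwise the disc lies above $y=1$, where only translations identify points, and its width is $O(h(z))$. For iii), note that
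$$h(x+iy)\le1+\sum_{1\le c\le y^{-1/2}}\ \sum_{a\in\Z}\frac y{(cx-a)^2+c^2y^2}.$$
The inner sum has integral $\pi/c$ over a period.
\end{proof}

\subsection{Quaternions and newforms}

Let $\mathcal O=\Z^4\cup(\Z+\frac12)^4$ be the Hurwitz order, and put $\varpi=1+\mathbf i$ and $\zeta=\frac12(-1+\mathbf i+\mathbf j+\mathbf k)$. The elements of even norm form the two-sided ideal $\varpi\mathcal O$, with quotient $\mathbb F_4$. The preimage of $\mathbb F_2$ is $\Z^4$, and the preimage of $1$ is $\mathcal M$. Hence we have disjoint unions
\begin{equation}\label{cosets}
(\Z+\tfrac12)^4=\zeta\mathcal M\cup\zeta^2\mathcal M,\qquad\Z^4\setminus\{0\}=\mathcal M\cup\bigcup_{b\ge1}\bigcup_{c=0}^2\varpi^b\zeta^c\mathcal M.
\end{equation}

Write a newform of weight $r$ as $\sum\lambda_f(n)n^{(r-1)/2}e^{2\pi inz}$, with $\lambda_f(1)=1$. We use the following case of the correspondence of Eichler \cite{Ei} and Jacquet and Langlands \cite[\S16]{JL}; see also \cite[\S10]{Ge}.

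\begin{theorem}\label{JL}
Let $j\ge2$ be even and let $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. The self-adjoint operators $B(n)$, $n$ odd, vanish on the orthogonal complement of the $Q_8$-invariant vectors of $\pi_j$. The invariant vectors have an orthonormal basis of joint eigenvectors. Each has eigenvalues $8\sqrt n\,\lambda_f(n)$ for a newform $f$ of weight $j+2$ on $\Gamma_0(2)$ or $\Gamma_0(4)$, and each $f$ occurs at most twice.
\end{theorem}

We recall how this specializes the general theorem. The order $\mathcal O$ has class number one, and $\mathcal O^\times/Q_8=\mathbb F_4^\times$. So the $Q_8$-invariant vectors are the automorphic forms on the Hamilton quaternions that have trivial central character, type $\pi_j$ at infinity, maximal level at odd primes and level $1+\varpi\mathcal O_2$ at $2$. On them, $B(n)/(8\sqrt n)$ is the normalized Hecke operator. The local component at $2$ factors through a group isomorphic to $S_3$. It thus has dimension $1$ or $2$, corresponding to level $2$ or $4$, and multiplicity one gives the last assertion. For example, if $j=4$ the only form is $\eta(2z)^{12}$, which occurs twice, and $\operatorname{tr}B(3)=-\frac{64}3$.

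The last lemma is classical. We include its proof because we need uniformity in a single weight.

\begin{lemma}\label{classical}
Let $r\ge4$ be even, and let $f$ run over the newforms of weight $r$ on $\Gamma_0(2)$ and $\Gamma_0(4)$. Then
$$\sum_f\Big|\sum_{n\le V}a_n\lambda_f(n)\Big|^2\ll r^\eps(r+V)\sum_{n\le V}|a_n|^2.$$
\end{lemma}

\begin{proof}
Normalize the Petersson norm on $\Gamma_0(4)$ by
$$\|g\|^2=\frac{(4\pi)^{r-1}}{\Gamma(r-1)}\int|g|^2y^r\,d\mu.$$
The forms $f$ are pairwise orthogonal. By the Rankin--Selberg formula and the standard bound for the symmetric square (see \cite[\S5.12]{IK}), $\|f\|^2\ll rL(1,\operatorname{sym}^2f)\ll r^{1+\eps}$. Let $g=\sum b_ff$, and integrate $|g|^2y^r$ over the strip $0\le x\le1$, $y\ge(r-2)/(4\pi V)$. As in \eqref{parseval}, and by Lemma \ref{modular} i),
$$\sum_{n\le V}\Big|\sum_fb_f\lambda_f(n)\Big|^2\ll\Big(1+\frac Vr\Big)\|g\|^2\ll r^\eps(r+V)\sum_f|b_f|^2.$$
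The lemma follows by duality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} V. Blomer, \emph{Epstein zeta-functions, subconvexity, and the purity conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020), 581--596.

\bibitem{BRS} J. Bourgain, Z. Rudnick and P. Sarnak, \emph{Spatial statistics for lattice points on the sphere I: Individual results}, Bull. Iranian Math. Soc. \textbf{43} (2017), 361--386.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{Du} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

\bibitem{Ei} M. Eichler, \emph{The basis problem for modular forms and the traces of the Hecke operators}, Lecture Notes in Math. \textbf{320}, Springer (1973), 75--151.

\bibitem{Ep} P. Epstein, \emph{Zur Theorie allgemeiner Zetafunctionen}, Math. Ann. \textbf{56} (1903), 615--644.

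\bibitem{Ga} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Ge} S. Gelbart, \emph{Automorphic Forms on Adele Groups}, Ann. of Math. Studies \textbf{83}, Princeton (1975).

\bibitem{GF} E. P. Golubeva and O. M. Fomenko, \emph{Asymptotic distribution of lattice points on the three-dimensional sphere}, Zap. Nauchn. Sem. LOMI \textbf{160} (1987), 54--71.

\bibitem{Iw} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc. (2002).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. (2004).

\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer (1970).

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Hecke operators and distributing points on the sphere I}, Comm. Pure Appl. Math. \textbf{39} (1986), S149--S186.

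\bibitem{Lu} C. Lutsko, \emph{Average variance bounds for integer points on the sphere}, preprint (2024).

\bibitem{Po} C. Pommerenke, \emph{\"Uber die Gleichverteilung von Gitterpunkten auf $m$-dimensionalen Ellipsoiden}, Acta Arith. \textbf{5} (1959), 227--257.

\bibitem{Ra} S. Rallis, \emph{Injectivity properties of liftings associated to Weil representations}, Compositio Math. \textbf{52} (1984), 139--169.

\bibitem{Rk} R. A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

\bibitem{Re} A. Reznikov, \emph{Norms of geodesic restrictions for eigenfunctions on hyperbolic surfaces and representation theory}, Forum Math. \textbf{27} (2015), 1569--1590.

\bibitem{Sa} N. T. Sardari, \emph{The Siegel variance formula for quadratic forms}, preprint (2019).

\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. (1975).

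\end{thebibliography}
\end{document}
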